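\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bmf}{\mathfrak b}
\newcommand{\hf}{\mathfrak h}
\newcommand{\surj}{\mathrm{surj}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hyperk\"ahler implosion and Jordan chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C26, 53D20, 14L24}

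\begin{abstract}
  We give a short proof of the theorem of Dancer, Kirwan and Swann
  that the universal hyperk\"ahler implosion for $\SU(n)$ is a
  non-reductive geometric invariant theory quotient. The key step is
  the pigeonhole principle, applied to the lengths of the Jordan
  chains of a nilpotent operator.
\end{abstract}

\maketitle

\section*{Introduction}

Dancer, Kirwan and Swann \cite{DKS} constructed a hyperk\"ahler
counterpart $Q$, for the group $\SU(n)$, of the universal symplectic
implosion of Guillemin, Jeffrey and Sjamaar \cite{GJS}. It is a
hyperk\"ahler quotient of a vector space of quivers. Let
$N\subset\SL(n,\C)$ be the group of upper unitriangular matrices, and
$\bmf$ the space of trace-free upper triangular matrices. Their main
theorem \cite[Theorem~7.18]{DKS} says that the algebra
$\cO(\SL(n,\C)\times\bmf)^N$ is finitely generated and that its
spectrum is $Q$.

The purpose of this note is to simplify the proof. We keep the outline
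of \cite{DKS}. In the zero fibre $Z$ of the complex moment map, the
quivers whose downward maps are surjective form an open set with the
required ring of invariants. The difficulty is to show that regular
functions on this set extend to $Z$. In \cite[Lemma~7.17]{DKS} the
codimension of the complement is estimated by deforming solutions and
studying the vanishing of determinants, with separate cases according
to how many maps drop rank and by how much. Extension also requires a
property of $Z$ such as normality, which is not discussed there.

We replace this analysis by a single count, which involves only the
downward maps. Together they form a nilpotent operator on a space of
dimension $1+2+\dots+n$, and $n$ of its Jordan chains begin at the top
of the quiver. If surjectivity fails there is a further chain, and so
two of those $n$ chains have the same length. Each of these two facts
supplies one extra symmetry, and each extra symmetry costs one
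dimension. There are no cases, and the moment map equations are never
solved. The count compares the complement with the \emph{expected}
dimension of $Z$, so it proves at the same time that $Z$ is a normal
complete intersection.

The surrounding techniques are known. Kraft and Procesi \cite{KP} used
complete intersections of quivers and Serre's criterion to study
nilpotent orbits. Estimating a moment map fibre by projecting to the
base of a cotangent bundle is the method of Crawley-Boevey \cite{CB};
see also \cite{HSS}. Fu and Liu \cite{FL} identify reductions of
cotangent bundles with affine closures for all $2$-large actions, but
their hypothesis is itself an estimate of the kind needed here. Our
pigeonhole step is a form of the fact that a proper partial flag
variety has smaller dimension than the full one. Jia \cite[\S2]{Jia}
combined that fact with the results of \cite{DKS} to bound the
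singular locus of $Q$. What we add is the direct argument for
Proposition~\ref{prop:count}.

Finite generation is known for all semisimple groups by work of
Ginzburg and Riche \cite[Lemma~3.6.2]{GR}. Their proof uses the
Gelfand--Graev action of the Weyl group, and does not give the quiver
description. Grantcharov and Slipper \cite{GS} have recently studied
other dimension vectors. They show that the description can then fail,
and refer to \cite{DKS} for the case considered here.

The note is arranged as follows. In \S\ref{sec:setup} we define $Q$
and state the classical results that we use. Section~\ref{sec:surj}
treats the surjective quivers and \S\ref{sec:chains} the remaining
ones. The theorem is deduced in \S\ref{sec:quotient}. No result of
\cite{DKS} is assumed.

\section{The universal implosion}
\label{sec:setup}

Fix $n\geqslant2$, and put $K=\SU(n)$ and $K_\C=\SL(n,\C)$. All
dimensions are complex. Let $V_i=\C^i$, and set
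\begin{equation*}
  V=\bigoplus_{i=1}^n V_i,\qquad
  R=\bigoplus_{i=1}^{n-1}\Hom(V_{i+1},V_i),\qquad
  L=\prod_{i=1}^n\GL(V_i).
\end{equation*}
We regard $\beta=(\beta_i)\in R$ as an operator of degree $-1$ on the
graded space $V$. The group $L$ acts on $R$ by conjugation, and its
Lie algebra consists of the operators of degree $0$. Note that
\begin{equation}
  \label{eq:dims}
  \dim L-\dim R=\sum_{i=1}^n\bigl(i^2-i(i-1)\bigr)
  =1+2+\dots+n=\dim V.
\end{equation}
We place $K_\C$ in the last factor of $L$, and put
\begin{equation*}
  H=\prod_{i=1}^{n-1}\SU(i),\qquad H_\C=\prod_{i=1}^{n-1}\SL(V_i).
\end{equation*}
Then $H_\C$ is normal in $L$. Every element of its Lie algebra
$\hf_\C$ vanishes on $V_n$ and has trace zero on $V$.

The flat hyperk\"ahler space $M=T^*R$ consists of the quivers
\begin{equation*}
  V_1 \underset{\beta_1}{\overset{\alpha_1}{\rightleftarrows}}
  V_2 \underset{\beta_2}{\overset{\alpha_2}{\rightleftarrows}}
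  \cdots
  \underset{\beta_{n-1}}{\overset{\alpha_{n-1}}{\rightleftarrows}} V_n,
\end{equation*}
where $\alpha$, an operator of degree $1$, is paired with $R$ by the
trace. The action of $H$ has a hyperk\"ahler moment map
$(\mu_{\mathbb R},\mu_\C)$ vanishing at the origin, and the
\emph{universal hyperk\"ahler implosion} is
\begin{equation*}
  Q=\bigl(\mu_{\mathbb R}^{-1}(0)\cap\mu_\C^{-1}(0)\bigr)/H.
\end{equation*}
Up to a conventional sign, $\mu_\C\colon M\to\hf_\C^*$ is given by
\begin{equation}
  \label{eq:moment}
  \langle\mu_\C(\alpha,\beta),\xi\rangle=\tr(\alpha[\xi,\beta])
  \qquad(\xi\in\hf_\C).
\end{equation}
Thus it vanishes when $\alpha_{i-1}\beta_{i-1}-\beta_i\alpha_i$ is
scalar for each $i<n$, with $\alpha_0=\beta_0=0$. Let $Z$ be the
scheme $\mu_\C^{-1}(0)$. By \eqref{eq:moment}, the fibre of $Z\to R$
over $\beta$ is the annihilator of $[\hf_\C,\beta]$, the tangent space
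to the $H_\C$-orbit. The expected dimension of $Z$ is
\begin{equation*}
  e=2\dim R-\dim H_\C.
\end{equation*}

We shall use three classical results.
\begin{enumerate}
\item[(A)] If a compact group $H$ acts unitarily on a vector space,
  with real moment map $\mu_{\mathbb R}$ vanishing at the origin, and
  $Y$ is a closed $H_\C$-invariant subvariety, then $\cO(Y)^{H_\C}$ is
  finitely generated (Hilbert). Moreover the natural map
  $(Y\cap\mu_{\mathbb R}^{-1}(0))/H\to\Spec\cO(Y)^{H_\C}$ is a
  homeomorphism in the classical topology \cite{KN,Sch}. This is how
  $Q$ is regarded as an affine variety.
\item[(B)] Every irreducible component of a subscheme of $\C^m$
  defined by $c$ equations has dimension at least $m-c$ (Krull). If
  the subscheme has dimension $m-c$ and is smooth outside a closed
  subset of codimension at least two, then it is normal, and in
  particular reduced \cite[Proposition~II.8.23]{Har}.
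\item[(C)] On a normal variety, regular functions extend uniquely
  across closed subsets of codimension at least two
  \cite[Proposition~II.6.3A]{Har}.
\end{enumerate}

\section{Surjective quivers}
\label{sec:surj}

Let $R^\surj\subset R$ be the open set where every $\beta_i$ is
surjective, and let $Z^\surj$ be the open subscheme of $Z$ lying over
it. The trace form identifies $\bmf$ with the annihilator of the Lie
algebra of $N$. Hence $T^*(K_\C/N)=K_\C\times_N\bmf$, where $u\in N$
acts by $(g,X)\mapsto(gu^{-1},uXu^{-1})$.

The following description comes from \cite[Lemma~4.10 and
Proposition~7.2]{DKS}. We use the same normal form for $\beta$, and
then apply the usual reduction of a cotangent bundle by a free action.

\begin{proposition}
  \label{prop:surj}
  The scheme $Z^\surj$ is smooth and irreducible of dimension $e$, and
  is a principal $H_\C$-bundle over $K_\C\times_N\bmf$. In particular
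  \begin{equation*}
    \cO(Z^\surj)^{H_\C}=\cO(K_\C\times\bmf)^N.
  \end{equation*}
\end{proposition}

\begin{proof}
  Let $\beta\in R^\surj$. Given a basis of $V_i$ of determinant one,
  lift it through $\beta_i$, and put in front the vector of
  $\ker\beta_i$ that completes it to a basis of $V_{i+1}$ of
  determinant one. Starting from $V_1$, this shows that $\beta$ lies
  in the $H_\C\times K_\C$-orbit of the point $\beta^0$ with
  $\beta^0_i=(0\mid I_i)$. An element $(g_1,\dots,g_n)$ of this group
  fixes $\beta^0$ exactly when
  \begin{equation*}
    g_{i+1}=\begin{pmatrix}1&*\\0&g_i\end{pmatrix}
    \qquad(1\leqslant i<n).
  \end{equation*}
  So the stabiliser is $\{(\rho(u),u):u\in N\}$, where $\rho(u)$ lists
  the lower right corners of $u$ of sizes $1,\dots,n-1$. Therefore
  $R^\surj=(H_\C\times K_\C)/N$, and the projection
  $\pi\colon R^\surj\to K_\C/N$ is a principal $H_\C$-bundle.

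  By \eqref{eq:moment}, the cotangent sequence of $\pi$ is the exact
  sequence of vector bundles
  \begin{equation*}
    0\longrightarrow\pi^*T^*(K_\C/N)\longrightarrow T^*R^\surj
    \xrightarrow{\ \mu_\C\ }R^\surj\times\hf_\C^*\longrightarrow0.
  \end{equation*}
  Hence $Z^\surj=\pi^*T^*(K_\C/N)$ as a scheme. This is both a vector
  bundle of rank $\dim R-\dim H_\C$ over $R^\surj$ and a principal
  $H_\C$-bundle over $T^*(K_\C/N)$, which gives all the assertions.
\end{proof}

\section{Jordan chains}
\label{sec:chains}

A \emph{chain of length $\ell$} for $\beta$ is a sequence
$v,\beta v,\dots,\beta^{\ell-1}v$ of non-zero homogeneous vectors with
$\beta^\ell v=0$. We need the graded Jordan normal form, a special
case of Gabriel's theorem \cite{Gab}, and recall its standard proof.

\begin{lemma}
  \label{lem:jordan}
  For each $\beta\in R$, the space $V$ has a basis which is a disjoint
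  union of chains. Consequently $L$ has finitely many orbits on $R$.
\end{lemma}

\begin{proof}
  We use induction on dimension, allowing any finite-dimensional
  graded space. Let $\ell$ be least with $\beta^\ell=0$. Choose a
  homogeneous vector $v$ and a homogeneous linear form $\phi$ with
  $\phi(\beta^{\ell-1}v)=1$. For reasons of degree,
  $\phi(\beta^kv)=0$ when $k\ne\ell-1$. So the common kernel of
  $\phi,\phi\beta,\dots,\phi\beta^{\ell-1}$ is a graded
  $\beta$-invariant complement to the span of the chain of $v$, and
  the induction proceeds. The initial degrees and lengths of the
  chains determine the $L$-orbit of $\beta$, and there are finitely
  many possibilities for them.
\end{proof}

\begin{proposition}
  \label{prop:count}
  We have $\dim(Z\setminus Z^\surj)\leqslant e-2$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:jordan} it is enough to bound the part of $Z$ over
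  the $L$-orbit of a single $\beta\notin R^\surj$. Let $E$ be the
  space of operators of degree $0$ commuting with $\beta$. The orbit
  has dimension $\dim L-\dim E$. As $H_\C$ is normal in $L$, every
  fibre of $Z$ over it has dimension
  \begin{equation*}
    \dim R-\dim[\hf_\C,\beta]=\dim R-\dim H_\C+\dim(E\cap\hf_\C).
  \end{equation*}
  By \eqref{eq:dims} these two dimensions add up to
  \begin{equation*}
    e+\dim V-\dim\bigl(E/(E\cap\hf_\C)\bigr).
  \end{equation*}
  We must therefore find $\dim V+2$ elements of $E$ that are linearly
  independent modulo $\hf_\C$.

  Choose a basis of chains. Exactly $n$ of them begin in $V_n$. Let
  these have initial vectors $v_1,\dots,v_n$ and lengths
  $\ell_1,\dots,\ell_n$. They do not span $V$, since some $\beta_i$ is
  not surjective. So there is a further chain, and
  \begin{equation*}
    \ell_1+\dots+\ell_n<\dim V=1+2+\dots+n.
  \end{equation*}
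  Hence two of the positive integers $\ell_p$ are equal.

  For each ordered pair $(p,q)$ with $\ell_p\geqslant\ell_q$, let
  $\xi_{pq}$ send $\beta^kv_p$ to $\beta^kv_q$ for
  $0\leqslant k<\ell_p$, and kill all the other chains. It lies in $E$
  because $\beta^{\ell_p}v_q=0$. Every unordered pair $\{p,q\}$, with
  $p=q$ allowed, gives at least one such operator, and a pair of
  distinct chains of equal length gives two. So there are at least
  $\frac12n(n+1)+1=\dim V+1$ of them. One more element of $E$ is the
  projection $\eta$ onto the span of the further chain, along the
  other chains.

  Suppose that $\sum c_{pq}\xi_{pq}+c\eta$ lies in $\hf_\C$. Then it
  vanishes on $V_n$. There $\eta$ is zero and the $\xi_{pq}$ are
  distinct matrix units, so every $c_{pq}$ is zero. Its trace also
  vanishes, and $\tr\eta>0$, so $c=0$.
\end{proof}

\section{The non-reductive quotient}
\label{sec:quotient}

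We can now prove the theorem of \cite{DKS}, together with the
normality of $Z$.

\begin{theorem}
  \label{thm:main}
  The scheme $Z$ is an irreducible normal complete intersection. The
  algebra $\cO(\SL(n,\C)\times\bmf)^N$ is finitely generated, and
  there is an isomorphism of affine varieties
  \begin{equation*}
    Q\cong(\SL(n,\C)\times\bmf)\git N=\Spec\cO(\SL(n,\C)\times\bmf)^N.
  \end{equation*}
\end{theorem}

\begin{proof}
  Since $Z$ is defined by $\dim H_\C$ equations in $M$, each of its
  components has dimension at least $e$. By
  Proposition~\ref{prop:count} each therefore meets $Z^\surj$. The two
  propositions now show that $Z$ is irreducible of dimension $e$, and
  that the complement of its smooth open subset $Z^\surj$ has
  codimension at least two. So $Z$ is a normal complete intersection
  by (B), and $\cO(Z)=\cO(Z^\surj)$ by (C). Taking invariants and
  using Proposition~\ref{prop:surj}, we obtain
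  \begin{equation*}
    \cO(Z)^{H_\C}=\cO(Z^\surj)^{H_\C}=\cO(K_\C\times\bmf)^N.
  \end{equation*}
  By (A), the algebra on the left is finitely generated and has
  spectrum~$Q$.
\end{proof}

\begin{corollary}
  The variety $Q$ is the canonical affine completion of
  $K_\C\times_N\bmf$. That is, it contains $K_\C\times_N\bmf$ as a
  dense open subset with the same regular functions.
\end{corollary}

\begin{proof}
  The set $Z^\surj$ is defined by requiring each composite
  $\beta_i\cdots\beta_{n-1}$ to have a non-zero $i\times i$ minor.
  These minors are $H_\C$-invariant. So $Z^\surj$ is the preimage of a
  non-empty open subset of the irreducible variety $Q$, and that
  subset is $Z^\surj/H_\C=K_\C\times_N\bmf$. The functions agree by
  Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
  The isomorphism respects the residual group actions, because the map
  $Z^\surj\to T^*(R^\surj/H_\C)$ is $L$-equivariant. The group $K_\C$
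  acts on $R^\surj/H_\C=K_\C/N$ by left translation. The corner map
  $\rho$ identifies the diagonal torus $T_\C\subset K_\C$ with
  $\prod_{i<n}\GL(V_i)/\SL(V_i)$. Since $(\rho(t),t)$ fixes $\beta^0$,
  this torus acts by $gN\mapsto gt^{-1}N$.

  Also, $(\alpha,\beta^0)\in Z$ is sent to the class of $(1,-X)$, where
  $X$ is the trace-free part of $\alpha_{n-1}\beta^0_{n-1}$. Up to
  this sign, our identification is the one in \cite{DKS}.
\end{remark}

\begin{example}
  For $K=\SU(2)$ the group $H$ is trivial, so $Q=Z=\C^4$. The only
  non-surjective $\beta$ is zero, and it has three chains of length
  one. The four operators $\xi_{pq}$ and the projection $\eta$ form a
  basis of $E$, which has dimension $5=\dim V+2$. Accordingly
  $Z\setminus Z^\surj$ is a plane in $\C^4$, and the bound in
  Proposition~\ref{prop:count} is attained.
\end{example}

\end{document}
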